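\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\CC{{\mathbf C}}
\def\QQ{{\mathbf Q}}
\def\PP{{\mathbf P}}
\def\Aff{{\mathbf A}}
\def\HH{{\mathbf H}}
\def\Gm{{\mathbf G}_m}
\def\A{{\mathcal A}}
\def\N{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\V{{\mathcal V}}
\def\q{{\mathfrak q}}
\def\m{{\mathfrak m}}
\def\tH{\widetilde H}
\def\Ovir{\OO^{\mathrm{vir}}_{M_n(P)}}
\def\Hilb{\operatorname{Hilb}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\Tr{\operatorname{Tr}}
\def\ev{\operatorname{ev}}
\def\gr{\operatorname{gr}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Punctual Hilbert schemes in any dimension]
{Intersection numbers for the \\ punctual Hilbert scheme in any dimension}
\author{Claude}
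\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and a smooth connected projective
variety $X$ of dimension $d\ge1$ over it. We write $H_n$ for the closure in
$\Hilb^n(X)$ of the locus of $n$ distinct points. This variety has dimension
$dn$. It is the whole Hilbert scheme if $d\le2$, and it is singular if
$d\ge3$ and $n\ge4$. It carries the tautological bundle $\A$ of rank $n$,
with fiber $H^0(\OO_\xi)$ at $\xi$, and we put $c_i=c_i(\A)$. Chow groups and
cohomology have rational coefficients.

Let $M_n\subseteq H_n\times X$ be the reduced locus of pairs $(\xi,P)$ with
$\xi$ supported at $P$, and let $M_n(P)$ be its reduced fiber over $P$. For
a surface, Ellingsrud and Str{\o}mme \cite{ES} proved that
\[
\int [M_n]\cdot[M_n(P)]=\kappa_n,\qquad\text{where}\quad
\kappa_n=(-1)^{n-1}n .
\]
Our purpose is to remove the restriction on the dimension.

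The curvilinear subschemes, those isomorphic to
$\operatorname{Spec}k[x]/x^n$, are dense in one component $C_n$ of $M_n$. It
has dimension $dn-(n-1)$, and its fiber $C_n(P)$ has dimension
$(d-1)(n-1)$. In general there are also larger components. However, $M_n$ is
the zero set of a section of a bundle of rank $n-1$ on a finite cover of
$H_n$. This provides canonical classes $[M_n]$ and $[M_n(P)]$ of the two
dimensions above. They are the ordinary fundamental classes whenever
$M_n(P)$ is irreducible, for instance if $d\le2$ \cite{Br,Pr}, or if $d=3$,
$n\le11$ and $k=\CC$ \cite{JK}.

The image of $[M_n]$ in $H_n$ is $\kappa_nc_{n-1}\cap[H_n]$. We can therefore
intersect any cycle with $[M_n]$, in spite of the singularities, by capping
it with $\kappa_nc_{n-1}$. This is the usual product when $H_n$ is smooth,
and it is the only functorial extension of that product
(remark~\ref{unique}).

For $\sigma\in S_n$ let $|\sigma|$ be $n$ minus the number of cycles. Let
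$N_n(i_1,\dots,i_r)$ be the number of tuples $(\sigma_1,\dots,\sigma_r)$
which generate a transitive subgroup of $S_n$ and satisfy $|\sigma_a|=i_a$
and $\sigma_1\cdots\sigma_r=1$. If $\sum i_a=2n-2$, this is a Hurwitz number
of genus zero.

\begin{thm}\label{main}
\textup{(a)} For all $d\ge1$ and $n\ge1$,
\[
\int [M_n]^{d-1}\cdot[M_n(P)]=\bigl((-1)^{n-1}n\bigr)^{d-1}.
\]
\textup{(b)} If $d\ge2$ and $i_1+\dots+i_r=n-1$, then
\[
\int [M_n]^{d-2}\cdot[M_n(P)]\cdot c_{i_1}\cdots c_{i_r}
=\frac{\kappa_n^{d-2}}{n}\binom n{i_1}\cdots\binom n{i_r}.
\]
\textup{(c)} If $d\ge3$ and $i_1+\dots+i_r=2n-2$, then
\[
\int [M_n]^{d-3}\cdot[M_n(P)]\cdot c_{i_1}\cdots c_{i_r}
=\frac{\kappa_n^{d-3}}{(n-1)!}\,N_n(i_1,\dots,i_r).
\]
Parts \textup{(a)} and \textup{(b)} also hold with the fundamental class of
$C_n(P)$ in place of $[M_n(P)]$.
\end{thm}

The theorem of \cite{ES} is part (a) for $d=2$, and we obtain a new proof of
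it. (See remark~\ref{charp} if the characteristic divides $n$.) On a
threefold the cycle $[M_n]\cdot[M_n(P)]$ has dimension $n-1$, and by (b) the
Chern numbers of $\A$ on it are $(-1)^{n-1}$ times the Chern numbers of
$\PP^{n-1}$. Part (c) computes the same numbers on a fourfold. It also gives
all Chern numbers of $\A$ on the punctual Hilbert scheme of a threefold. For
example, Hurwitz's count of factorizations into transpositions yields
\[
\int_{[M_n(P)]}c_1^{2n-2}=\frac{(2n-2)!}{(n-1)!}\,n^{n-3}\qquad(d=3).
\]

For a surface, the numbers $\kappa_n$ are the constants in the Heisenberg
relations of Nakajima \cite{Na} and Grojnowski \cite{Gr}. Our numbers play
the same role for intersection cohomology. Let $k=\CC$ and
$\HH=\bigoplus_n\gr IH^*(H_n)$, where $\gr$ refers to the perverse filtration
of the Hilbert--Chow map.

\begin{thm}\label{naka}
Let $k=\CC$ and $d\ge2$. To $\alpha\in H^*(X)$ and a polynomial $\Psi$ in the
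$c_i$ are attached creation operators $\q_n(\alpha,\Psi)$ on $\HH$, for
$n\ge1$, which commute in the graded sense. Their adjoints
$\q_{-n}(\alpha,\Psi)$ satisfy
\[
[\q_{-m}(\alpha,\Psi),\q_n(\beta,\Psi')]
=\delta_{mn}\int_X\alpha\beta\ \int[M_n]\cdot[M_n(P)]\cdot\Psi\Psi' .
\]
For $\Psi=(\kappa_nc_{n-1})^{d-2}$ and $\Psi'=1$ the last factor is
$\kappa_n^{d-1}$. Moreover, coefficient by coefficient,
\[
\sum_{n,i}\dim IH^i(H_n)\,u^iq^n\ \ge\
\prod_{n\ge1}\ \prod_{j=n-1}^{(d-1)(n-1)}\prod_{i=0}^{2d}
\bigl(1-(-1)^iu^{i+2j}q^n\bigr)^{-(-1)^ib_i(X)}.
\]
\end{thm}

For $d=2$ the product is G\"ottsche's \cite{Go}. For $d=3$ it is, up to
normalization, the refined Donaldson--Thomas series of \cite{BBS}.

The method also works for Euler characteristics. Over $\CC$, the class
$[M_n(P)]$ comes from a Koszul complex $\Ovir$, defined in section~5.

\begin{thm}\label{tamari}
Let $k=\CC$ and $d=3$. For every $m\ge0$,
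\[
\chi\bigl(\Ovir\otimes(\det\A)^m\bigr)
=\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}.
\]
\end{thm}

The right hand side counts intervals in the $m$-Tamari lattice \cite{BFP}.
Haiman \cite{Ha1} for $m=1$, and Bergeron and Pr\'eville-Ratelle \cite{BP}
in general, conjectured that it is the dimension of the space of alternating
higher diagonal harmonics in three sets of variables. Theorem~\ref{tamari}
gives a geometric source for these numbers, but it does not prove that
conjecture.

The formula of \cite{ES} has been extended to sheaves of higher rank by
Baranovsky \cite{Ba}, and Krug \cite{Kr} found an analogue in derived
categories. Both results concern surfaces. For $d=2$, the relation between
$[M_n]$ and $c_{n-1}$ is part of Lehn's formula \cite{Le}, and (b) can be
extracted from \cite{LS}. Our equations for $M_n$ are a variant of the trace
equations used by Haiman \cite{Ha2} for the plane.

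In higher dimension, tautological integrals are known to be universal
\cite{Re}. Those over $C_n(P)$ are given by a residue formula \cite{Be},
which contains a polynomial that is known only for small $n$. Our main step,
lemma~\ref{reduction}, is related to an identity between multiple point
formulas and Thom polynomials of Morin singularities; see \cite{MR} for
$n\le7$, and \cite{BSz}. Those papers work with $C_n$, whose class can differ
from $[M_n]$ (remark~\ref{differ}). The idea of cutting with divisors goes
back to \cite{Gr}, and that of controlling poles by compactifying a line is
taken from \cite{MNOP}. Lemma~\ref{reduction} holds for all $d$ and all
insertions, but we have no closed formula for products with fewer than $d-3$
factors $[M_n]$.

\section{Proof of the main theorem}

We shall keep $n$ arbitrary and argue by induction on the dimension. The
auxiliary space is the ordered Hilbert scheme $\tH_n=\tH_n(X)$. It is the
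closure in $H_n\times X^n$ of the set of $(\xi,x_1,\dots,x_n)$ such that
$\xi$ consists of the distinct points $x_1,\dots,x_n$. It is finite of degree
$n!$ over $H_n$. Each $x_j$ is a section of the universal subscheme and gives
an evaluation map $\ev_j\colon\A\to\OO$.

Choose $a_1,\dots,a_n\in k$ with sum zero, such that no proper nonempty
subsum vanishes. Then
\[
s=a_1\ev_1+\dots+a_n\ev_n
\]
is a section of the bundle $E=(\A/\OO)^\vee$, of rank $n-1$. The following
three propositions are proved in section~3.

\begin{prop}\label{class}
The zero set of $s$ is $M_n$, embedded in $\tH_n$ by the diagonal. Define
$[M_n]$ as $1/(n-1)!$ times the localized top Chern class
\cite[\S14.1]{Fu} of $s$, and $[M_n(P)]$ as its Gysin pullback along
$P\to X$. These classes are independent of the $a_j$. The integrals of
polynomials in the $c_i$ over $[M_n(P)]$ depend only on $d$ and $n$.
\end{prop}

\begin{prop}\label{curvilinear}
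If $M_n(P)$ is irreducible, then $[M_n]$ and $[M_n(P)]$ are the fundamental
classes. For any $d\ge2$ and any polynomial $\Psi$ in the $c_i$, the integral
of $c_{n-1}\Psi$ over $C_n(P)$ in dimension $d$ equals the integral of $\Psi$
over $C_n(P)$ in dimension $d-1$.
\end{prop}

\begin{prop}\label{tube}
Let $Y$ be a smooth variety, and regard the coordinate $z$ of $\Aff^1$ as a
section of $\A$ on $\tH_n(Y\times\Aff^1)$. Its zeros have an open
neighborhood which is the total space of $\A$ over $\tH_n(Y)$, and there $z$
is the tautological section. The same holds with $H_n$ in place of $\tH_n$.
\end{prop}

Since $c_{n-1}(E)=(-1)^{n-1}c_{n-1}$, the image of $[M_n]$ in $H_n$ is
$\kappa_nc_{n-1}\cap[H_n]$, as stated in the introduction. For the same
reason,
\begin{equation}\label{basic}
\int_{[M_n(P)]}\Psi=\frac{(-1)^{n-1}}{(n-1)!}
\int_{\tH_n}x_1^*[P]\,c_{n-1}\Psi .
\end{equation}

By a multiplicative class we mean a product $\Theta=\prod\theta(\alpha_i)$
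over the Chern roots of $\A$, where $\theta$ is a polynomial with
coefficients in some $\QQ$-algebra. We use two examples. For
\begin{equation}\label{theta}
\theta(x)=(1+u_1x)\cdots(1+u_rx),
\end{equation}
the coefficient of $u_1^{i_1}\cdots u_r^{i_r}$ in $\Theta$ is
$c_{i_1}\cdots c_{i_r}$. For $\theta(x)=w+x$ we obtain
$e_w=\sum c_iw^{n-i}$. Put
\begin{gather*}
Z(X)=\sum_{n\ge0}\frac{q^n}{n!}\int_{\tH_n}\Theta,\qquad
Z_P(X)=\sum_{n\ge1}\frac{q^n}{(n-1)!}\int_{\tH_n}x_1^*[P]\,\Theta,\\
\langle\Theta\rangle_X=\frac{Z_P(X)}{Z(X)},\qquad
I_d(\Theta)=\sum_{n\ge1}(-1)^{n-1}q^n\int_{[M_n(P)]}\Theta .
\end{gather*}
The unit is a nowhere vanishing section of $\A$, so $c_n=0$ and
$e_w\equiv wc_{n-1}$ modulo $w^2$ for $n\ge1$. Hence \eqref{basic} gives
\begin{equation}\label{linear}
\langle e_w\Theta\rangle_X\equiv w\,I_d(\Theta)\pmod{w^2}.
\end{equation}

We need these series equivariantly for $T=\Gm$, with equivariant parameter
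$t$. Let $V$ be a $T$-variety, possibly singular, whose fixed locus is
complete. After $t$ is inverted, $[V]$ is the direct image of a unique class
on $V^T$ \cite{EG}, and this class defines integrals over $V$. Its formation
commutes with products and with restriction to invariant open sets. If $V$ is
complete, the integrals are polynomials in $t$, and their values at $t=0$ are
the ordinary integrals.

\begin{lemma}\label{local}
Let $T$ act on $X$, fixing $P$. Let $U$ be an invariant open neighborhood of
$P$ such that $U^T$ is closed in $X$. Then
$\langle\Theta\rangle_X=\langle\Theta\rangle_U$ as equivariant series.
\end{lemma}

\begin{proof}
Write $X^T=U^T\sqcup F$. At a fixed point of $\tH_n$ all the $x_j$ are fixed.
So the fixed locus is a disjoint union of closed pieces, indexed by the sets
$J=\{j\mid x_j\in U^T\}$. The piece with index $J$ lies in the open set where
$x_i\ne x_j$ for all $i\in J$ and $j\notin J$. Over this set the universal
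subscheme splits into two parts. The splitting identifies the set with an
open subset of $\tH_{|J|}\times\tH_{n-|J|}$, and $\A$ with the direct sum of
the two tautological bundles. The contribution of the piece is therefore a
product.

Let $Z'$ be the part of $Z(X)$ coming from the pieces with $J=\emptyset$.
Summing over $J$ gives $Z(X)=Z(U)Z'$. The class $[P]$ restricts to zero on
$F$, so only the sets with $1\in J$ contribute to $Z_P(X)$. They give
$Z_P(X)=Z_P(U)Z'$.
\end{proof}

\begin{lemma}\label{reduction}
Let $Y$ be a smooth connected projective variety of dimension $d-1\ge0$. Then
$I_d(\Theta)=\langle\Theta\rangle_Y$.
\end{lemma}

\begin{proof}
Take $X=Y\times\PP^1$, $U=Y\times\Aff^1$ and $P=(Q,0)$. Let $T$ scale the
second factor, so that the normal bundle of $Y\times0$ has first Chern class
$t$. Let $w$ be a new variable. As $X$ is projective, the coefficients of the
equivariant series $\langle e_w\Theta\rangle_X$ are polynomials in $t$ and
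$w$. They are divisible by $w$, because the unit section is invariant. Write
\[
\langle e_w\Theta\rangle_X=w\,G(t,w).
\]
By \eqref{linear} we have $G(0,0)=I_d(\Theta)$.

Now put $w=t$ and compute on $U$, as lemma~\ref{local} allows. The coordinate
$z$ is an invariant section of $\A$ twisted by the character of weight $t$.
The top Chern class of this twist is $e_t$, so proposition~\ref{tube} gives
\[
e_t\cap[\tH_n(U)]=[\tH_n(Y)].
\]
On $\tH_n(Y)$ the torus acts trivially, also on $\A$, and $x_1^*[P]$
restricts to $t\,x_1^*[Q]$. It follows that
$\langle e_t\Theta\rangle_U=t\,\langle\Theta\rangle_Y$, that is,
$G(t,t)=\langle\Theta\rangle_Y$. Setting $t=0$ proves the lemma.
\end{proof}

Let $d\ge2$. Apply the lemma to $e_w\Theta$ and compare the coefficients of
$w$, using \eqref{linear} for $Y$. With a subscript for the dimension, we
find that for every polynomial $\Psi$
\begin{equation}\label{step}
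\int_{[M_n(P)]_d}c_{n-1}\Psi=\int_{[M_n(P)]_{d-1}}\Psi .
\end{equation}
Thus each factor $[M_n]$ in theorem~\ref{main} contributes $\kappa_n$ and
lowers the dimension by one. It remains to prove (a), (b) and (c) for $d=1$,
$2$ and $3$ respectively. We do so by taking for $Y$ a point, a line and a
plane, with $\theta$ as in \eqref{theta}.

If $Y$ is a point, then $\tH_n(Y)$ is empty for $n\ge2$. Hence
$I_1(1)=q/(1+q)$, which is (a).

If $Y=\PP^1$, then $H_n=\PP^n$ and $\A/\OO=\OO(-1)^{n-1}$. The direct image
of $x_1^*[P]/(n-1)!$ is the hyperplane class $h$. With
$\varphi(h)=\theta(-h)$ we get
\[
Z=\sum_{n\ge0}q^n[h^n]\,\varphi(h)^{n-1},\qquad
Z_P=\sum_{n\ge0}q^n[h^n]\,h\varphi(h)^{n-1}.
\]
Let $\eta$ be the power series with $\eta=q\varphi(\eta)$. Lagrange's formula
says that $\sum q^n[h^n]\,g\varphi^n=g(\eta)/(1-q\varphi'(\eta))$ for any
series $g$. Therefore
\[
I_2(\Theta)=\eta=\sum_{n\ge1}\frac{q^n}{n}\,[h^{n-1}]\,\theta(-h)^n,
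\]
and this is (b).

If $Y=\PP^2$, let $T$ act with weights $t$ and $-t$ on the chart $U=\Aff^2$
centered at $P$, and use lemma~\ref{local}. The fixed points of the smooth
variety $H_n(U)$ are the monomial ideals, indexed by the partitions $\lambda$
of $n$. The tangent weights are $\pm t$ times the hook lengths \cite{ES1},
and the weights of $\A$ are $t$ times the contents of the boxes. By Jucys
\cite{Ju}, the $i$-th elementary symmetric function of the contents is the
scalar $\omega_i(\lambda)$ by which $\sum_{|\sigma|=i}\sigma$ acts in the
irreducible representation $\lambda$ of $S_n$. By the hook formula, the
coefficient of $q^nu_1^{i_1}\cdots u_r^{i_r}$ in $Z(U)$ is
\[
(-1)^nt^{\sum i_a-2n}\sum_\lambda
\Bigl(\frac{\dim\lambda}{n!}\Bigr)^2\prod_a\omega_{i_a}(\lambda).
\]
Taking the trace in the regular representation shows that the sum over
$\lambda$ is $1/n!$ times the number of tuples with $|\sigma_a|=i_a$ and
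product $1$. By the exponential formula, $\log Z(U)$ counts the transitive
tuples in the same way. Since $[P]=-t^2$ on $U$, we have
$\langle\Theta\rangle_U=-t^2q\,\partial_q\log Z(U)$. The corresponding
coefficient of this series is
\[
(-1)^{n-1}\,t^{\sum i_a-2n+2}\,\frac{N_n(i_1,\dots,i_r)}{(n-1)!}.
\]
For $\sum i_a=2n-2$ this gives (c).

Finally, by proposition~\ref{curvilinear} the integrals over $C_n(P)$ also
satisfy \eqref{step}, and they agree with those over $[M_n(P)]$ for $d\le2$.
This proves the last assertion of theorem~\ref{main}.

\section{The geometry of the ordered Hilbert scheme}

We now establish the three propositions, and then add some remarks on the
class $[M_n]$.

\subsubsection*{Proof of proposition~\ref{class}}
The universal subscheme is flat over $\tH_n$, and over a dense open set it is
covered by the sections $x_j$. Hence it is covered by them everywhere: the
support of $\xi$ is always $\{x_1,\dots,x_n\}$. If the $x_j$ coincide, then
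$s=0$ because $\sum a_j=0$. If they do not, the value of $s$ on the
idempotent of $\OO_\xi$ belonging to $x_1$ is a proper nonempty subsum of the
$a_j$, so $s\ne0$. This identifies the zero set.

The admissible vectors $(a_j)$ form an open subset $\Omega$ of a vector
space. Letting them vary, we obtain a localized class on $M_n\times\Omega$
which specializes to the individual classes. Every class on
$M_n\times\Omega$ is a pullback from $M_n$, so the specializations agree.

Choose \'etale coordinates $X'\to\Aff^d$ on a neighborhood $X'$ of $P$, with
$P\mapsto0$. The subschemes of $X'$ which embed in $\Aff^d$ form an open
subset of $\Hilb^n(X')$. It is \'etale over $\Hilb^n(\Aff^d)$, and the
universal subschemes correspond under base change. The variety $\tH_n$ is the
closure of the locus of distinct points in the $n$-th fiber power of the
universal subscheme, so it is compatible with this base change too. So are
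$\A$ and $s$, and $M_n(P)$ maps isomorphically to $M_n(0)$. Gysin maps
commute with \'etale pullback, and therefore $[M_n(P)]$ corresponds to
$[M_n(0)]$.\qed

\subsubsection*{Proof of proposition~\ref{tube}}
Let $W\subseteq\Hilb^n(Y\times\Aff^1)$ be the open set of subschemes which
embed in $Y$ under the projection. It contains the zeros of $z$. A member of
$W$ is the graph of a function $f$ on a subscheme $\xi\subseteq Y$, and the
same is true in families. Thus $W$ is the total space of $\A$ over
$\Hilb^n(Y)$, and $z$ is the tautological section.

Send $(\xi,y_1,\dots,y_n,f)$ to the graph of $f$ together with the points
$(y_j,f(y_j))$. This embeds the total space of $\A$ over $\tH_n(Y)$ as a
reduced closed subscheme of $W\times(Y\times\Aff^1)^n$. The image contains
all configurations of distinct points lying over $W$, and they are dense in
it. It is therefore the part of $\tH_n(Y\times\Aff^1)$ over $W$. Omitting the
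ordered points gives the proof for $H_n$.\qed

\subsubsection*{Proof of proposition~\ref{curvilinear}}
We may work in $\Aff^d$. A curvilinear subscheme embeds in $\Aff^1$ by some
coordinate $x$. By the preceding proof, applied $d-1$ times, the open part of
$\tH_n$ where $x$ is an embedding is $\Aff^n\times\Aff^{(d-1)n}$. The
coordinates on the first factor are $y_j=x(x_j)$. In the basis
$(x-y_1)^i$ of $\A/\OO$, the components of $s$ are
\[
\sum_{j=2}^na_j(y_j-y_1)^i,\qquad i=1,\dots,n-1 .
\]
These are forms of degrees $1,\dots,n-1$ in $n-1$ variables, with no common
zero but the origin. They form a regular sequence of colength $(n-1)!$. So
$[M_n]$ restricts to the fundamental class on the curvilinear locus.
Translation identifies $M_n$ with $\Aff^d\times M_n(0)$, and the first
assertion follows.

For the second we may assume $n\ge2$. On $C_n(P)$ we have
$\A=\OO\oplus\N$, where $\N$ is the kernel of evaluation at $P$. The bundle
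$\N$ has rank $n-1$ and is generated by the sections in $\m_P/\m_P^n$. Let
$z$ be a general such section. By the usual incidence count, its zeros
outside the curvilinear locus have dimension less than $(d-2)(n-1)$. We may
take $z$ as the last coordinate of $\Aff^d$. Near the zeros of $z$, the
curvilinear locus is then the total space of $\N$ over the curvilinear locus
in dimension $d-1$, and $z$ is the tautological section. Hence
$c_{n-1}\cap[C_n(P)]$ is the fundamental class of $C_n(P)$ in dimension
$d-1$.\qed

\begin{rem}\label{charp}
In the chart above, $C_n\to H_n$ is given on the first factor by
$y\mapsto(x-y)^n$. It is birational onto its image unless the characteristic
$p$ divides $n$. If $p^v$ is the exact power of $p$ in $n$, it is inseparable
of degree $p^v$. This is why we keep the point $P$ as part of the data, and
the formula of \cite{ES} must be read in the same way. For the reduced image
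of $M_n$ in the Hilbert scheme of a surface, the intersection number is
$\kappa_n/p^v$.
\end{rem}

\begin{rem}\label{unique}
Let $n\ge2$. Suppose that a class in $A^{n-1}(B)$ is assigned to every finite
flat cover of degree $n$ of a smooth quasi-projective variety $B$. Suppose
also that it commutes with pullback, and that it vanishes when no geometric
fiber is a single point. As in \cite{HJNTY}, the Rees construction for
$\OO\subseteq\A$ connects the algebra $\A$ of the cover to the square zero
extension $\OO\oplus\A/\OO$. So the class is a characteristic class of
$\A/\OO$, that is, a polynomial in $c_1,\dots,c_{n-1}$. It vanishes on the
algebras $\OO\times(\OO\oplus V)$ with $V$ of rank $n-2$, and hence it is a
multiple of $c_{n-1}$. If it gives the fundamental class of $M_n$ for
surfaces, it must be $\kappa_nc_{n-1}$.
\end{rem}

\begin{rem}\label{differ}
One might hope that $[M_n]$ is always equivalent to the fundamental class of
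$C_n$. This fails on $H_9(\Aff^5_\CC)$, equivariantly for the scaling action.
The homogeneous ideals with Hilbert function $(1,5,3)$ form a Grassmannian of
dimension $36$. By Erman and Velasco \cite{EV}, those in $H_9$ are exactly
the ones at which a certain skew matrix of size $15$ has rank at most $12$.
So the fixed locus of $H_9$ has a component $F$ of dimension at least $33$
consisting of such ideals. It is not contained in $C_9$, because
$\dim C_9(0)=32$.

For these ideals $\Hom(I,\OO/I)$ has no part of positive degree. Thus $H_9$
is locally a cone over its fixed locus, with weights of one sign, and $F$
occurs with nonzero coefficient in the localization of $[H_9]$. As $c_8$
restricts to $8t^8$ at a point of $F$, the same holds for $[M_9]$. But $F$
does not occur in the localization of $[C_9]$.
\end{rem}

\section{The Nakajima constants}

Here we prove theorem~\ref{naka}. The first step follows G\"ottsche and
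Soergel \cite{GS}. Let $\pi\colon H_n\to X^{(n)}$ be the Hilbert--Chow map,
and let $IC$ be the intersection complex of $H_n$, normalized to be $\QQ$ in
degree zero on the smooth locus. Put
\[
K_n=\bigoplus_j{}^p\mathcal H^j(R\pi_*IC)[-j].
\]
By the decomposition theorem \cite{BBD}, $K_n$ is isomorphic to $R\pi_*IC$,
and its cohomology is $\gr IH^*(H_n)$. It inherits Poincar\'e duality, and it
splits canonically and orthogonally according to supports. The map $\pi$ is
analytically locally trivial along the strata of $X^{(n)}$, which are indexed
by the partitions of $n$. So the supports are closures of strata. The summand
supported on the small diagonal $\Delta\colon X\to X^{(n)}$ is
$\Delta_*\V_n$, where $\V_n$ is a semisimple graded local system with perfect
pairings
\[
\V_n^i\otimes\V_n^{2d(n-1)-i}\to\QQ .
\]

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $n$. On the
set of cycles with disjoint supports, the addition map
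$\prod X^{(\lambda_a)}\to X^{(n)}$ is \'etale, and it pulls $H_n$ back to
$\prod H_{\lambda_a}$. Hence the local system of the stratum $\lambda$ pulls
back to $\V_{\lambda_1}\boxtimes\dots\boxtimes\V_{\lambda_\ell}$ on the
complement of the diagonals in $X^\ell$. This identification respects duality
and the permutations of equal parts. The map $X^\ell\to X^{(n)}$ is finite.
The summand belonging to $\lambda$ is therefore the invariant part of the
direct image of this exterior product. Taking cohomology, we obtain
\[
\HH=\Sym\Bigl(\bigoplus_{n\ge1}H^*(X,\V_n)\Bigr)
\]
in the graded sense, where a monomial corresponds to the sum of its
permutations. The duality on each summand is determined over the open
stratum, so the pairing on $\HH$ is the standard pairing on a symmetric
algebra. The adjoint of multiplication by $x$ is thus the derivation
$y\mapsto\langle x,y\rangle$, and its graded commutator with multiplication
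by $y$ is $\langle x,y\rangle$.

It remains to produce sections of $\V_n$ and to compute their pairings. As a
topological space, $H_n$ is $\tH_n/S_n$, and $\pi^{-1}(\Delta)$ is $M_n$.
Pull back the Thom class of $E$ by $s$, transfer it to $H_n$, and divide by
$(n-1)!$. The result is a class $\mu\in H^{2n-2}_{M_n}(H_n)$ which lifts
$\kappa_nc_{n-1}$ and satisfies $\mu\cap[H_n]=[M_n]$. If $\Psi$ is
homogeneous and $\mu\Psi$ has cohomological degree $i$, then $\mu\Psi$
defines a morphism
\[
f_\Psi\colon\Delta_*\QQ[-i]\to R\pi_*\QQ\to R\pi_*IC .
\]
On perverse cohomology it induces a global section $v(\Psi)$ of $\V_n^i$.

Suppose that $v(\Psi)$ and $v(\Psi')$ have complementary degrees. Composing
$f_\Psi$ with the dual of $f_{\Psi'}$ gives an endomorphism of
$\Delta_*\QQ[-i]$, which is a scalar. On perverse cohomology this scalar is
$\langle v(\Psi),v(\Psi')\rangle$. On global cohomology it is the pairing of
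$f_\Psi[P]$ with $f_{\Psi'}(1)$. Since $H^*(H_n)\to IH^*(H_n)$ preserves
pairings, we conclude that
\[
\langle v(\Psi),v(\Psi')\rangle=\int[M_n]\cdot[M_n(P)]\cdot\Psi\Psi' .
\]
For other degrees both sides vanish. Defining $\q_n(\alpha,\Psi)$ as
multiplication by $\alpha\,v(\Psi)$, we get the commutation relation.

By theorem~\ref{main}(a), the section $v(1)$ of $\V_n^{2n-2}$ pairs with
$v((\kappa_nc_{n-1})^{d-2})$ to $\kappa_n^{d-1}$. In particular $v(1)\ne0$.
The bundle $\det\A$ is ample on the fibers of $\pi$, where it is a Pl\"ucker
bundle. By the relative hard Lefschetz theorem \cite{BBD}, multiplication by
$c_1^{(d-2)(n-1)}$ is injective on $\V_n^{2n-2}$. Hence $\V_n^{2j}$ has a
nonzero section, and so a trivial summand, for $n-1\le j\le(d-1)(n-1)$. These
summands generate a subalgebra of $\HH$ whose Poincar\'e series is the
product in theorem~\ref{naka}.

\section{The Hilbert polynomial in dimension three}

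Let $k=\CC$. On the universal subscheme in $H_n\times X$, the map
$n\ev-\Tr$ is a section of $E$. Its pullback to $\tH_n$, under a map of
degree $(n-1)!$, is the section $s$ with $(a_j)=(n-1,-1,\dots,-1)$. So its
localized top Chern class is $[M_n]$. We define $\Ovir$ as its Koszul
complex, restricted to $P$ in the derived sense.

For $V\in K(X)$ let $V^{[n]}$ be the tautological class on $H_n$, and put
$D=\det\A$. The direct image of $\Ovir$ on $H_n$ has the class
\begin{equation}\label{kclass}
\OO_P^{[n]}\cdot\Lambda_{-1}E^\vee
=(-1)^{n-1}\,\OO_P^{[n]}\cdot D\cdot\Lambda_{-1}E .
\end{equation}
For $F=D^r$ or $F=D^r\cdot\Lambda_{-w}\A^\vee$ put
\[
\langle F\rangle_X=
\frac{\sum_nq^n\chi(H_n,\OO_P^{[n]}\cdot F)}{\sum_nq^n\chi(H_n,F)} .
\]
Lemma~\ref{local} holds for these series, by localization in the equivariant
$K$-theory of coherent sheaves \cite{Th}. Indeed, the union of disjoint
subschemes gives an equivariant \'etale map from an open part of
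$H_j\times H_{n-j}$ to $H_n$. It identifies the pieces of the fixed loci with
length $j$ on $U^T$ and length $n-j$ elsewhere. Under this map $F$ is
multiplicative and $\OO_P^{[n]}$ is additive, so numerator and denominator
acquire the same factor.

Take $X=Y\times\PP^1$ as in lemma~\ref{reduction}, and let $t$ now denote the
character of $z$. Since $\Lambda_{-w}\A^\vee=(1-w)\Lambda_{-w}E$ for
$n\ge1$, we have
\[
\langle D^r\cdot\Lambda_{-w}\A^\vee\rangle_X=(1-w)\,G(t,w),
\]
where the coefficients of $G$ are polynomials in $t^{\pm1}$ and $w$. By
proposition~\ref{tube}, $\Lambda_{-t}\A^\vee$ is the class of $\OO_{H_n(Y)}$
on $H_n(U)$. Also $\OO_P$ restricts to $(1-t)\OO_Q$ on $Y$. Hence
$G(t,t)=\langle D^r\rangle_Y$. Putting $t=1$ and using \eqref{kclass}, we get
\begin{equation}\label{kreduction}
\sum_{n\ge1}(-1)^{n-1}q^n\chi\bigl(\Ovir\otimes D^{r-1}\bigr)
=\langle D^r\rangle_Y .
\end{equation}

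For $d=3$ we choose a K3 surface $Y$ and use the following theorem of
G\"ottsche and Mellit \cite{GM}. For bundles $V$ of rank $r+1$ with fixed
determinant, the series
\[
\sum_n(-x)^n\chi\bigl(H_n(Y),\Lambda_{-y}V^{[n]}\otimes D^{-1}\bigr)
\]
depends on $V$ only through a factor $G_0^{c_2(V)}$, where
\[
G_0=\frac{(1-u-v)^{r+1}}{(1-v)^r\bigl((1-u)^r-v\bigr)},\quad
x=\frac{u(1-u)^r}{v(1-v)^r},\quad y=\frac v{(1-u)^r}.
\]
Let $r\ge1$ and let $\det V$ be trivial, so that $\det V^{[n]}=D^{r+1}$. With
$q=(-1)^rxy^{r+1}$ the series becomes
$\sum q^n\chi\bigl(D^r\otimes\L_{}\Lambda_{-1/y}(V^{[n]})^\vee\bigr)$.
Each coefficient is a polynomial in $1/y$, so we may expand at $v=\infty$.
There $q=u(1-u)^{-r^2}+O(1/y)$, and
\[
G_0=1+\frac1y\Bigl(1-\frac{1-(r+1)u}{(1-u)^r}\Bigr)+O(1/y^2).
\]
Lowering $c_2(V)$ by one adds $\OO_Q$ to the numerical class of $V$. Dividing
the series of two bundles related in this way, we find
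\[
\frac{\sum q^n\chi\bigl((\OO_Q^{[n]})^\vee\cdot D^r\bigr)}
{\sum q^n\chi(D^r)}
=1-\frac{1-(r+1)u}{(1-u)^r},\qquad u=q(1-u)^{r^2}.
\]
The coefficients on both sides are polynomials in $r$, so the identity holds
for all integers $r$. Replacing $r$ by $-r$ and applying Serre duality on
$H_n(Y)$ gives
\[
\langle D^r\rangle_Y=1-\bigl(1+(r-1)u\bigr)(1-u)^r .
\]
The derivative of the right hand side with respect to $u$ is
$(1-u)^{r-1}(1+(r^2-1)u)$. Put $N=r^2n+r-1$. By Lagrange inversion, the
coefficient of $(-1)^{n-1}q^n$ is
\[
\frac1n\binom N{n-1}-\frac{r^2-1}n\binom N{n-2}
=\frac r{n\bigl((r-1)n+1\bigr)}\binom N{n-1}.
\]
Together with \eqref{kreduction} for $r=m+1$, this proves
theorem~\ref{tamari}.

\end{document}
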